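# Can the t-Statistic Be Too Large in Both Directions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The t-test is often said to become conservative when a few observations dominate the sample. The inequalities behind this belief assume symmetry. Without symmetry, one tail of the statistic can be arbitrarily heavy, which leaves three questions: *(i)* Can both tails be heavier than the normal tail at once? *(ii)* Over how wide a range of critical values? *(iii)* By how much? We answer them for arbitrary independent observations, with no symmetry, no moment conditions and no common distribution. As $t\to\infty$, both tails can exceed the normal tail by a fixed factor throughout $[t,ct]$ if $c<c_*=1.2873\ldots$, and they cannot if $c>c_*$. At a single critical value $t$, the largest possible value of the lighter tail is $\exp(-t^2/e+o(t^2))$. It follows that the standard normal is the only limit law whose two tails are both at least normal. In particular, every normal limit has variance at most one.

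## 1. Introduction

Suppose you test a hypothesis about mean profits in a large sample of independent firms. Nearly every firm makes a tiny loss. A handful, four on average, make a large gain. If none of these appears in your sample, the t-statistic is enormous and negative. If $J\ge 1$ of them appear, it is close to $\sqrt J$. Table 1 reports the resulting rejection rates. At 2.33, 2.58 and 3.29, the test over-rejects in *both* directions. At 1.96 and 3.89, it under-rejects in one. Could a more elaborate population make it over-reject in both directions at all large critical values?

**Table 1: Limiting tail probabilities in the profits example**

| critical value | 1.96 | 2.33 | 2.58 | 3.29 | 3.89 |
|---|---|---|---|---|---|
| left tail | 0.018 | 0.018 | 0.018 | 0.018 | 0.018 |
| right tail | 0.567 | 0.215 | 0.111 | 0.0028 | 0.000005 |
| normal tail | 0.025 | 0.010 | 0.005 | 0.0005 | 0.00005 |

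Whether the t-test is conservative under nonstandard conditions is an old question (Hotelling, 1961; Efron, 1969; Benjamini, 1983). For independent symmetric observations, the self-normalized form of the statistic has sub-Gaussian tails (Efron, 1969), which are at most 3.18 times the normal tail (Bentkus and Dzindzalieta, 2015). For samples from one fixed distribution, the limit laws are known (Logan, Mallows, Rice and Shepp, 1973; Chistyakov and Götze, 2004), and tightness implies sub-Gaussian tails with a constant that depends on the distribution (Giné, Götze and Mason, 1997).

For observations that are neither symmetric nor identically distributed, the closest results concern convergence to the standard normal. Shao (2018) characterizes it when the largest observation is negligible. Li, Liu, Shao, Shi and Xu (2026) give necessary and sufficient conditions for general independent triangular arrays. These results identify when the normal approximation is right. To our knowledge, it has remained open whether the statistic can instead be more dispersed than a standard normal, even in the simple sense of converging to $N(0,2)$.

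This article makes three contributions. The first is to determine how long over-rejection in both directions can last. Far in the tails, it can persist over a range of critical values with endpoint ratio up to $1.2873\ldots$, and no further. The bound is uniform over all sample sizes and distributions, and the profits example is the extreme case.

The second is to settle the case of equality. If both tails are asymptotically *at least* normal on one such range with a larger ratio, then the classical central limit theorem holds. This rules out $N(0,2)$ as a limit, along with every other law that has two heavier-than-normal tails.

The third is to find the exact exponential order of the worst case at a single critical value. Symmetrization gives the exponent $1/4$, and the normal tail has exponent $1/2$. The correct exponent is $1/e$.

## 2. A Framework Without Symmetry or Moments

### 2.1. The Statistic and Its Lighter Tail

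Let $X_1,\dots,X_n$ be independent real random variables. We assume nothing else about them. Define
$$
S=\sum_{i=1}^n X_i,\qquad V=\Big(\sum_{i=1}^n X_i^2\Big)^{1/2},\qquad T=S/V,
$$
with $T=0$ if $V=0$. Student's statistic equals $T\sqrt{(n-1)/(n-T^2)}$, so the two have the same limit laws when $n\to\infty$.

Shifting the observations can make either tail of $T$ as heavy as we like. A general bound must therefore concern the *lighter tail*,
$$
m(u)=\min\{\Pr(T\ge u),\ \Pr(T\le -u)\},\qquad u>0 .
$$
We compare it with the standard normal tail $\bar\Phi(u)$.

For limit statements we consider a sequence of samples indexed by $k$. The sample size and all the distributions may change with $k$ in any way.

### 2.2. A Rare-Event Population

Fix $\lambda>0$. Let the $X_i$ be identically distributed, equal to $1$ with probability $\lambda/n$ and to $-n^{-2}$ with probability $1-\lambda/n-n^{-2}$. With the remaining probability they take the value that makes their mean zero. As $n\to\infty$, this last value is absent from the sample with probability tending to one, and the number of ones converges to a Poisson variable $J$ with mean $\lambda$. Hence $T$ converges in law to a variable that equals $\sqrt J$ when $J\ge1$ and $-\infty$ when $J=0$. Table 1 uses $\lambda=4$. Novak (2021) uses related two-point laws to show that the normal approximation fails to be uniform.

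## 3. The Lighter Tail over a Range of Critical Values

### 3.1. The Longest Range of Two-Sided Over-Rejection

Let $x_*=3.3144\ldots$ be the larger root of $x(3/2-\log x)=1$, and let
$$
c_*=\sqrt{x_*/2}=1.2873\ldots
$$
Our main result identifies $c_*$ as the threshold. All proofs are in the appendix.

**Result 1.** *(a) For every $c>c_*$ and $\varepsilon>0$ there is $t_0=t_0(c,\varepsilon)$ such that, for all $t\ge t_0$, all $n$, and all independent $X_1,\dots,X_n$,*
$$
m(u)\le(1+\varepsilon)\bar\Phi(u)\quad\text{for some }u\in[t,ct].
$$
*(b) For every $c\in[1,c_*)$ there is $\delta>0$ such that, for all large $t$, some i.i.d. sample of bounded variables with mean zero satisfies*
$$
m(u)\ge e^{\delta t^2}\bar\Phi(u)\quad\text{for all }u\in[t,ct].
$$

Large normal samples show that the factor $1+\varepsilon$ cannot be replaced by a number below one.

The rare-event population explains the constant. On the exponential scale, its left tail $e^{-\lambda}$ exceeds the normal tail when $u^2>2\lambda$. Its right tail stops doing so when $u^2=x_*\lambda$. The ratio of these two critical values is $c_*$.

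### 3.2. The Case of Equality

Only classical behavior attains the bound in Result 1(a).

**Result 2.** *Let $c>c_*$ and $t_k\to\infty$, and suppose that*
$$
\liminf_{k\to\infty}\ \inf_{t_k\le u\le ct_k}\frac{m_k(u)}{\bar\Phi(u)}\ge1 .
$$
*Let $B_k$ be a median of $V_k$. Then $B_k>0$ for large $k$, and*
$$
S_k/B_k\stackrel{d}{\longrightarrow}N(0,1),\qquad V_k/B_k\stackrel{p}{\longrightarrow}1,\qquad t_k\max_i|X_{k,i}|/B_k\stackrel{p}{\longrightarrow}0 .
$$

The hypothesis is a lower bound on the probabilities of rare events. It does not include an upper bound, the existence of a limit law, or tightness. Letting $t_k$ grow slowly gives a statement about limit laws.

**Result 3.** *Suppose that $T_k$ converges in law on $[-\infty,\infty]$ to $T_\infty$, and that $T_\infty$ is not standard normal. Then*
$$
\liminf_{u\to\infty}\frac{\min\{\Pr(T_\infty>u),\ \Pr(T_\infty<-u)\}}{\bar\Phi(u)}<1 .
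$$
*In particular, if $T_\infty$ is $N(\mu,\sigma^2)$, then $\sigma^2\le1$. Moreover, $T_\infty$ cannot be Laplace, logistic, Cauchy, or Student with finitely many degrees of freedom.*

### 3.3. Discussion

Under classical conditions, $\sigma^2\le1$ has a familiar explanation: $V^2$ estimates $\sum_iE[X_i^2]$, which is at least the variance of $S$. Result 3 reaches the same conclusion when moments do not exist and $V$ does not concentrate.

Result 2 also shows that a standard normal limit forces the largest observation to be negligible. That special case belongs to the problem treated by Li et al. (2026), whose argument also uses exponential tilts of both signs, and we claim no novelty for it.

Our proof attaches a tilting parameter to each tail at each critical value. One inequality shows that, over a range with ratio above $c_*$, the parameters of the two tails must cross. A second shows that they cannot jump over each other. Both tails therefore share a parameter, and this forces nearly all observations to be small on the corresponding scale.

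The transform $E[\exp(\theta S-\eta V^2/2)]$ and the use of the Cauchy–Schwarz inequality to discard large observations are standard tools for self-normalized sums (Griffin and Kuelbs, 1989; Shao, 1997). So is integration over the tilting parameter (de la Peña, Klass and Lai, 2004).

## 4. The Lighter Tail at a Single Critical Value

Let $\bar m(t)$ be the supremum of $m(t)$ over all $n$ and all independent $X_1,\dots,X_n$. A standard symmetrization gives a first bound. Let $X'$ be an independent copy of the sample. If $T\ge t$ and $T'\le-t$, then $S-S'\ge t(V+V')\ge t\|X-X'\|_2>0$. The differences $X_i-X_i'$ are symmetric, so this event has probability at most $e^{-t^2/2}$ by Hoeffding's inequality. Thus $\bar m(t)\le e^{-t^2/4}$. The next result gives the exact exponent.

**Result 4.** *As $t\to\infty$,*
$$
\bar m(t)=\exp\big(-t^2/e+o(t^2)\big).
$$
*The same holds if the supremum is restricted to i.i.d. bounded variables with mean zero.*

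The rare-event population is again extreme, now with $\lambda=t^2/e$.

## 5. Implications for Practice

First, Result 3 applies to cluster-robust tests for a mean. Let $X_g$ be the total of cluster $g$, centered at the hypothesized mean and divided by the sample size. Let $w_g$ be the share of the sample in that cluster. The cluster standard error is $(\sum_g(X_g-w_gS)^2)^{1/2}$, which differs from $V$ by at most $|S|\sqrt{\max_gw_g}$. If clusters are independent and $\max_gw_g\to0$, the cluster t-statistic therefore has the same limit laws as $T$. No pattern of skewness, heavy tails or heterogeneous cluster means can then produce a normal limit with inflated variance.

Second, Student's interval always covers some nonrandom number with high probability. Let $[L,U]$ be the interval that corresponds to a critical value $t<\sqrt n$ for $T$. For every $\mu$, either $\Pr(L>\mu)$ or $\Pr(U<\mu)$ is at most $\bar m(t)$. At $\mu_t=\inf\{\mu:\Pr(L>\mu)\le\bar m(t)\}$ both are, by one-sided continuity. So the interval covers $\mu_t$ with probability at least $1-2\bar m(t)$.

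Two limitations deserve mention. The number $\mu_t$ need not be the mean, for which no such guarantee is possible (Bahadur and Savage, 1956). Also, we do not obtain a numerical value for $t_0$, so Result 1 does not certify a test at a conventional level.

## 6. Conclusion

Independence alone limits how dispersed a t-statistic can be. Over-rejection in both directions is possible, but far in the tails it is confined to ranges with ratio $1.2873\ldots$, and the lighter tail has exponent at least $1/e$. Both constants are sharp. Explicit thresholds, and analogous results for Hotelling's statistic, remain to be found.

# Appendix

## A.1. Setting and notation

Let
$$
h(y)=e^{y-y^2/2}=1+y-y^3/3-y^4/12+O(y^5).
$$
The function $e^{-y^2/2}\cosh y$ is below one for $y\neq0$ and vanishes at infinity. Hence there is $c_0>0$ with
$$
h(y)+h(-y)-2\le-c_0\,(y^4\wedge1)\quad\text{for all }y. \tag{A.1}
$$
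Independence and $\log x\le x-1$ give, for all real $\theta$ and $\eta>0$,
$$
\log E\big[e^{\theta S-\eta V^2/2}\big]\le\sum_iE\big[e^{\theta X_i-\eta X_i^2/2}-1\big]. \tag{A.2}
$$

Call a triple $(\beta,p,q)$ of positive numbers *admissible* if
$$
e^{y-py^2/2}+\beta e^{-(y+qy^2/2)/\beta}\le1+\beta\quad\text{for all }y. \tag{A.3}
$$
By (A.1), $(1,1,1)$ is admissible. Section A.6.1 shows that the following are too:

| label | $\beta$ | $p$ | $q$ | range |
|---|---|---|---|---|
| I | $3/2$ | $7/9$ | $8/9$ | |
| II | $2$ | $0.56$ | $1.25$ | |
| III$(r)$ | $x_*-1$ | $(1+r/4)/(2\log x_*)$ | $0.66/r$ | $0<r\le0.3$ |
| IV$(r)$ | $e-1$ | $(1+r)/2$ | $1/(2r)$ | $0<r\le4/15$ |

When we work with a sequence of samples and $t=t_k\to\infty$, we usually suppress the index $k$. All $o(\cdot)$ terms are nonrandom. The symbol $\iota$ denotes a sign.

## A.2. The scale of a tail event

### A.2.1. Localization

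Without moment conditions, $S$ may range over arbitrarily many orders of magnitude. On a tail event of $T$, only polynomially many in $t$ matter.

*A Localization Lemma:* For every $C>0$, the following holds for all $t$ above a threshold that depends only on $C$. If $A\subset\{T\ge t\}$ and $\Pr(A)\ge e^{-Ct^2}$, then for some $s>0$,
$$
\Pr\big(A\cap\{s\le S\le(1+1/t)s\}\big)\ge t^{-4}\Pr(A).
$$

Proof: Let $M=\max_i|X_i|$, $J=\lceil(C+1)t^2\rceil$, $x_0=\infty$, and
$$
x_j=\inf\Big\{x\ge0:\sum_i\Pr(|X_i|>x)\le j\Big\},\qquad j=1,\dots,J.
$$
Then $\sum_i\Pr(|X_i|>x_j)\le j$. If $x_j>0$, then also $\sum_i\Pr(|X_i|\ge x_j)\ge j$. In particular, $\Pr(M<x_J)\le e^{-J}$.

For each $j$ with $x_j<x_{j-1}$, let $N_j$ count the indices with $x_j<|X_i|<x_{j-1}$, and set
$$
S_j=\sum_iX_i1\{|X_i|\le x_j\},\qquad b_j=E[S_j],\qquad d_j^2=x_j^2+\sum_iE[X_i^21\{|X_i|\le x_j\}].
$$
We use three bounds, valid for large $t$.

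First, $E[N_j]\le1$. By independence, $\Pr(N_j\ge t^2/4)\le1/\lceil t^2/4\rceil!$.

Second, Bernstein's inequality gives $\Pr(|S_j-b_j|>t^3d_j)\le2e^{-t^3/2}$.

Third, $\Pr(M\ge x_j,\ V<d_j/t^2)\le e^{-t^4/32}$. The event is empty if $x_j\ge d_j/t^2$. Otherwise, the variables $\xi_i=X_i^21\{|X_i|\le x_j\}$ satisfy $\sum E[\xi_i]\ge d_j^2/2$ and $\sum E[\xi_i^2]\le d_j^4/t^4$. The claim then follows from the lower-tail bound for independent nonnegative variables, $\Pr(\sum(\xi_i-E[\xi_i])\le-a)\le\exp(-a^2/(2\sum E[\xi_i^2]))$, with $a=d_j^2/4$.

For large $t$, the union of these exceptional events and $\{M<x_J\}$ has probability at most $\Pr(A)/2$. On the rest of $A$, take $j$ with $x_j\le M<x_{j-1}$. By Cauchy–Schwarz,
$$
|S-S_j|\le V\sqrt{N_j}\le tV/2\le S/2 .
$$
Also $d_j\le t^2V\le tS$. It follows that $|b_j|\le3S/2+t^4S$ and $S\le2(|b_j|+t^3d_j)$. Therefore
$$
(|b_j|+d_j)/(3t^4)\le S\le2t^3(|b_j|+d_j).
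$$
Since $S>0$ on $A$, these ranges can be covered by a total of $O(Jt\log t)$ intervals of the form $[s,(1+1/t)s]$. For large $t$ this number is at most $t^4/2$, and one of the intervals has the required probability. $\square$

### A.2.2. Scales and tilts

Fix constants $u>0$ and $z\ge0$. Call a positive sequence $v$ an *$(\iota,u,z)$-scale* if there are events $F$, with $\Pr(F)\ge\exp(-zt^2/2-o(t^2))$, on which
$$
\iota S=(1+o(1))\,utv\ \text{ uniformly},\qquad V\le v .
$$

Suppose that $u_k\to u$, that $A\subset\{\iota T\ge u_kt\}$, and that $\Pr(A)\ge\exp(-zt^2/2-o(t^2))$. Then such a scale exists, with $F\subset A$. To see this, apply the lemma to the variables $\iota X_i$ with threshold $u_kt$, and let $v$ be the upper endpoint of the resulting interval divided by $u_kt$.

Restrict the expectation on the left of (A.2) to $F$. For every bounded sequence $a\ge0$ and every sequence $b>0$, we get
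$$
\sum_iE\Big[\exp\Big(\frac{\iota at X_i}{v}-\frac{bt^2X_i^2}{2v^2}\Big)-1\Big]\ge t^2\Big(au-\frac b2-\frac z2\Big)-o(t^2). \tag{A.4}
$$

If $v$ is an $(\iota,u,u^2)$-scale, we call $\theta=ut/v$ an *$(\iota,u)$-tilt*. For bounded $\rho\ge0$ and any $\eta>0$, (A.4) becomes
$$
\sum_iE\big[e^{\iota\rho\theta X_i-\eta\theta^2X_i^2/2}-1\big]\ge\frac{u^2t^2}{2}(2\rho-\eta-1)-o(t^2). \tag{A.5}
$$

## A.3. A range of critical values

Throughout this section we assume that, for constants $c>c_*$ and $\kappa\ge1$,
$$
m(ut)\ge(\kappa-o(1))\,\bar\Phi(ut)\quad\text{uniformly in }u\in[1,c]. \tag{A.6}
$$
An $(\iota,u)$-tilt then exists for both signs and every $u\in[1,c]$. We will show that $\kappa=1$ and that the conclusions of Result 2 hold along a subsequence.

### A.3.1. Comparing tilts of opposite sign

We first prove the following claim.

*If $\theta_1$ is a $(+,u_1)$-tilt, $\theta_2$ is a $(-,u_2)$-tilt, and $\theta_1/\theta_2\to r\in[0,1]$, then $u_1\le c_*u_2$.*

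Let $\ell=u_1^2/u_2^2$. Take an admissible triple and a constant $\rho>0$. Put $y=\rho\theta_1X_i$ in (A.3), take expectations, sum over $i$, and apply (A.5) to both terms. In the limit,
$$
\ell(2\rho-p\rho^2-1)+2\rho r-q\rho^2r^2-\beta\le0 .
$$
Maximizing over $\rho$ gives $\Delta(\ell,r)\le0$, where
$$
\Delta(\ell,r)=(\ell+r)^2-(\ell+\beta)(\ell p+qr^2).
$$
Suppose that $\ell>\ell_*=c_*^2=1.6572\ldots$ We exhibit a triple with $\Delta(\ell,r)>0$.

For $r\in[0.6,1]$, use triple I. Then $\Delta(\ell_*,r)$ is concave in $r$, and it exceeds $0.01$ at $r=0.6$ and $0.18$ at $r=1$.

For $r\in[0.3,0.6]$, use triple II. Again $\Delta(\ell_*,r)$ is concave, and it exceeds $0.02$ at $r=0.3$ and $0.05$ at $r=0.6$.

For $r\in(0,0.3]$, use III$(r)$. The equation for $x_*$ gives $\ell_*+\beta=x_*\log x_*$, so $(\ell_*+\beta)p=\ell_*(1+r/4)$. Hence
$$
\Delta(\ell_*,r)=r^2+r\big(2\ell_*-\ell_*^2/4-0.66\,x_*\log x_*\big)>0.006\,r .
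$$

In each of these three cases, $\partial\Delta/\partial\ell=2\ell(1-p)-\beta p+2r-qr^2$ is positive for $\ell\ge\ell_*$. So $\Delta(\ell,r)>0$.

For $r=0$, use III$(r')$ with $r'$ small. As $r'\to0$, $\Delta(\ell,0)$ tends to $\ell\beta(\ell-\ell_*)/(\ell_*+\beta)>0$. This proves the claim.

### A.3.2. A tilt shared by both tails

Take a $(-,1)$-tilt $\theta$ and, for each $u\in[1,c]$, a $(+,u)$-tilt $\theta_u$. After passing to a subsequence, and changing the signs of all the $X_i$ if necessary, we may assume $\theta_1\le\theta$. Put $Y_i=\theta X_i$, and write
$$
\langle f(y)\rangle=\sum_iE[f(Y_i)] .
$$
By (A.5), $\langle h(-y)-1\rangle\ge-o(t^2)$. We will show that the same holds for $h(y)$.

Define
$$
g(y)=2-h(-y)-e^{y-y^2},\qquad D_{\rho,\eta}(y)=e^{\rho y-\eta y^2/2}-1+\rho\,(h(-y)-1).
$$
Section A.6.2 shows that $g\ge0$ and that, pointwise,
$$
\begin{aligned}
D_{1,r}&\le-(1-1/r)\,g&&\text{for }r>1,\\
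D_{1,r}&\le(1-r)\,g&&\text{for }1/2\le r<1,\\
D_{2r,2r^2}&\le0.95\,g&&\text{for }0<r\le1/2 .
\end{aligned} \tag{A.7}
$$
Pass to a subsequence along which $\theta_1/\theta$ converges and the limits
$$
Q=\lim 2t^{-2}\langle g\rangle,\qquad\Lambda=\lim t^{-2}\langle h(y)-1\rangle
$$
exist in the extended reals. We keep this subsequence for the rest of Section A.3.

Fix $u\in[1,c]$, let $r_k=\theta_u/\theta$, and let $r\in[0,\infty]$ be any limit point of $r_k$. If $\rho\ge0$ and both $\rho$ and $\rho/r_k$ are bounded, (A.5) gives
$$
\langle D_{\rho,\eta}\rangle\ge\frac{u^2t^2}2\Big(\frac{2\rho}{r_k}-\frac{\eta}{r_k^2}-1\Big)-o(t^2).
$$
The bracket equals $1/r_k-1$ at $(\rho,\eta)=(1,r_k)$, and it equals $1$ at $(2r_k,2r_k^2)$. Combining this with the appropriate line of (A.7), we obtain
$$
r>1\ \Longrightarrow\ Q\le u^2,\qquad\qquad r<1\ \Longrightarrow\ u^2\le\max\{r,0.95\}\,Q . \tag{A.8}
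$$
If $0<r<\infty$, then (A.5) with $(\rho,\eta)=(1/r_k,1/r_k^2)$ also gives
$$
\Lambda\ge-\frac{u^2}2\Big(1-\frac1r\Big)^2. \tag{A.9}
$$

For $u=c$, Section A.3.1 forces $r>1$. Hence $Q\le c^2$.

For $u=1$ we have $r\le1$. If $r=1$, then $\Lambda\ge0$ by (A.9). If $r<1$, then $Q>1$ by (A.8). In that case, consider any $u\ge1$ with $0.95\,Q<u^2<Q$. It lies in $[1,c]$, and by (A.8) its limit points satisfy $u^2/Q\le r\le1$. Letting $u^2\uparrow Q$ in (A.9) gives $\Lambda\ge0$ again.

Thus $\langle h(\pm y)-1\rangle\ge-o(t^2)$. By (A.1),
$$
\langle h(\pm y)-1\rangle=o(t^2),\qquad N:=\langle y^4\wedge1\rangle=o(t^2). \tag{A.10}
$$

### A.3.3. Concentration of the denominator on tail events

Let $\tau^2=\langle y^2\wedge1\rangle$. By Cauchy–Schwarz, $\langle|y|^3\wedge1\rangle\le\tau\sqrt N$. Also $2g(y)=y^2\wedge1+O(|y|^3\wedge1)$. Since $Q<\infty$ and $N=o(t^2)$, it follows that
$$
\tau^2/t^2\to Q,\qquad\langle|y|^3\wedge1\rangle=o(t^2).
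$$
For fixed real $\rho$ and fixed $\eta>0$,
$$
e^{\rho y-\eta y^2/2}-1=\rho(h(y)-1)+\tfrac12(\rho^2-\eta)(y^2\wedge1)+O(|y|^3\wedge1),
$$
and therefore
$$
\langle e^{\rho y-\eta y^2/2}-1\rangle=\tfrac12(\rho^2-\eta)Qt^2+o(t^2). \tag{A.11}
$$

Now let $v$ be any $(\iota,u,z)$-scale along a further subsequence, and suppose that $\omega_k=\theta v/t\to\omega\in[0,\infty]$.

The case $\omega=\infty$ is impossible. Fix $a,b>0$ and put $\rho_k=\iota a/\omega_k$ and $\eta_k=b/\omega_k^2$. The functions $e^{\rho_ky-\eta_ky^2/2}-1-\rho_k(h(y)-1)$ are uniformly bounded, and they are $o(1)y^2$ on $[-1,1]$. By (A.10), the left side of (A.4) is then $o(t^2)$. This gives $au\le(b+z)/2$, which fails for large $a$.

So $\omega<\infty$, and (A.4) and (A.11) give
$$
2\rho\omega u-\eta\omega^2-z\le(\rho^2-\eta)Q\quad\text{for all }\rho\ge0,\ \eta>0 .
$$
Letting $\eta\to\infty$ yields $\omega^2\ge Q$. Letting $\eta\to0$ and optimizing over $\rho$ yields $u^2\omega^2\le zQ$. The scale that defines $\theta$ has $u=z=\omega=1$, so $Q=1$. Consequently every scale satisfies
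$$
1\le\omega\le\sqrt z/u . \tag{A.12}
$$

This has two consequences. First, no scale has $z<u^2$. By Section A.2.2, for every fixed $u>0$,
$$
\Pr(|T|\ge ut)\le\exp(-u^2t^2/2+o(t^2)). \tag{A.13}
$$

Second, let $R=\theta V/t$. For each $\delta>0$ and each sign,
$$
\Pr(\iota T\ge ut,\ |R-1|>\delta)=o(\bar\Phi(ut))\quad\text{uniformly in }u\in[1,c]. \tag{A.14}
$$
If not, then along a subsequence and for some $u_k\to u$, the event in (A.14) has probability at least a constant times $\bar\Phi(u_kt)$. By (A.13), this remains true after we intersect it with $\{\iota T\le(1+\delta/2)ut\}$. The intersection contains events $F$ that define an $(\iota,u,u^2)$-scale $v$, and $\theta v/t\to1$ by (A.12). On $F$ we have $V\le v$ and $V=S/T\ge(1-o(1))v/(1+\delta/2)$. This contradicts $|R-1|>\delta$.

### A.3.4. From exponential order to constants

We next show that, for $1<a<b<c$ and each sign,
$$
\liminf_{k\to\infty}\ \max_{a\le\rho\le b}E\Big[\prod_ih(\iota\rho Y_i)\Big]\ge\kappa . \tag{A.15}
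$$
The two signs are treated alike, so take $\iota=+$. We have
$$
\prod_ih(\rho Y_i)=e^{T^2/2}\,e^{-(\rho tR-T)^2/2}.
$$
Fix $a<a'<b''<b'<b$, and take $\delta>0$ so small that $a(1+\delta)<a'$ and $b(1-\delta)>b'$. On the event $A=\{a't\le T\le b't,\ |R-1|\le\delta\}$,
$$
\int_a^be^{-(\rho tR-T)^2/2}\,d\rho\ge(1-o(1))\frac{\sqrt{2\pi}}{(1+\delta)t}.
$$
By (A.6), (A.13) and (A.14), $\Pr(A,\,T\ge x)\ge(\kappa-o(1))\bar\Phi(x)$ uniformly for $x\in[a't,b''t]$. Since $xe^{x^2/2}\bar\Phi(x)\to1/\sqrt{2\pi}$,
$$
E\big[e^{T^2/2}1_A\big]\ge\int_{a't}^{b''t}xe^{x^2/2}\Pr(A,\,T\ge x)\,dx\ge(\kappa-o(1))\frac{(b''-a')t}{\sqrt{2\pi}} .
$$
The integral over $\rho\in[a,b]$ of the expectation in (A.15) is thus at least $(\kappa-o(1))(b''-a')/(1+\delta)$. Letting $a'\to a$, $b''\to b$ and $\delta\to0$ proves (A.15).

Fix a small $\gamma\in(0,\min\{1,c-1\})$, and apply (A.15) to three disjoint closed intervals in $(1,1+\gamma)$. We obtain sequences $\rho_1<\rho_2<\rho_3$ such that, with $(\iota_1,\iota_2,\iota_3)=(+,-,+)$,
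$$
\langle h(\iota_j\rho_jy)-1\rangle\ge\sum_i\log E[h(\iota_j\rho_jY_i)]\ge\log\kappa-o(1),\qquad j=1,2,3. \tag{A.16}
$$

Choose $\alpha\in(0,1)$ with $\alpha\rho_1^2+(1-\alpha)\rho_3^2=\rho_2^2$, and let $f(s,y)=(h(\sqrt s\,y)-1)/\sqrt s$. The Taylor expansion of $f$ in $y$ through third order is $y-sy^3/3$, which is affine in $s$. Moreover, $h$ and its derivatives decay rapidly at infinity. Hence $|\partial_s^2f(s,y)|\le C(y^4\wedge1)$ for $s\in[1,4]$. Linear interpolation in $s$ gives
$$
\alpha f(\rho_1^2,y)+(1-\alpha)f(\rho_3^2,y)\le f(\rho_2^2,y)+C'\gamma^2(y^4\wedge1),
$$
where $C$ and $C'$ are absolute constants. If $\gamma$ was chosen small enough, (A.1) now yields
$$
\frac\alpha{\rho_1}\big(h(\rho_1y)-1\big)+\frac1{\rho_2}\big(h(-\rho_2y)-1\big)+\frac{1-\alpha}{\rho_3}\big(h(\rho_3y)-1\big)\le-\frac{c_0}4(y^4\wedge1).
$$
Apply $\langle\cdot\rangle$ and use (A.16). The three weights lie in $[0,1]$, and the middle one is at least $1/2$. We conclude that
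$$
\kappa=1,\qquad N\to0,\qquad\langle h(-\rho_2y)-1\rangle\to0 . \tag{A.17}
$$

### A.3.5. Proofs of Results 1(a), 2 and 3

If Result 1(a) failed, there would be a sequence of samples satisfying (A.6) with $\kappa=1+\varepsilon$. This contradicts (A.17).

For Result 2, (A.6) holds with $\kappa=1$. Let $Z_i=Y_i1\{|Y_i|\le1\}$. Because $N\to0$, we have $\max_i|Y_i|\to0$ in probability. So $Z_i=Y_i$ for all $i$ with probability tending to one. Also $\sum E[Z_i^2]=\tau^2+O(N)\sim t^2$ and $\operatorname{var}(\sum Z_i^2)\le N$. Hence $\theta V/t\to1$ in probability.

Let $e_i=E[h(-\rho_2Y_i)]-1$, which lies in $(-1,1)$. By (A.16) and (A.17), $\sum e_i\to0$ and $\sum\log(1+e_i)\ge-o(1)$. Since $\log(1+x)\le x-x^2/8$ on $(-1,1)$, it follows that $\sum e_i^2\to0$. Moreover,
$$
e_i=-\rho_2E[Z_i]+O\big(E[|Y_i|^3\wedge1]\big).
$$
The remainders have sum $O(\tau\sqrt N)=o(t)$ and sum of squares $O(N)$. Thus $\sum E[Z_i]=o(t)$ and $\sum(E[Z_i])^2\to0$. So $\operatorname{var}(\sum Z_i)\sim t^2$, and Lindeberg's theorem gives $\theta S/t\stackrel{d}{\to}N(0,1)$.

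Since $\theta V/t\to1$ in probability, any median of $V$ is asymptotic to $t/\theta$. This proves the conclusions of Result 2 along our subsequence. The argument can be started from any subsequence, so they hold along the full sequence.

For Result 3, suppose that the lower limit in its statement is at least one. Let $\chi(t)$ be the infimum of the displayed ratio over $u\ge t$. Fix $t$ and apply the portmanteau theorem on a fine finite grid in $[t,2t]$. By the monotonicity of $m_k$ and the continuity of $\bar\Phi$,
$$
\liminf_{k\to\infty}\ \inf_{t\le u\le2t}m_k(u)/\bar\Phi(u)\ge\chi(t).
$$
The hypothesis of Result 2 therefore holds with $c=2$ for some sufficiently slow sequence $t_k\to\infty$. Hence $T_\infty$ is standard normal, a contradiction. The remaining assertions follow because, for each law they exclude, the ratio tends to infinity. $\square$

## A.4. A single critical value

Suppose that $m(t)\ge e^{-zt^2/2}$ along a sequence of samples with $t\to\infty$. We show that $z\ge2/e$, which is the upper bound in Result 4.

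There are a $(+,1,z)$-scale $v$ and a $(-,1,z)$-scale $v'$. After passing to a subsequence, and changing signs if necessary, $v'/v\to r\in[0,1]$. Put $y=atX_i/v$ in (A.3), with $a>0$ fixed. Take expectations, sum over $i$, and apply (A.4) to both terms. In the limit,
$$
2a(1+r)-a^2(p+qr^2)\le(1+\beta)z .
$$
Maximizing over $a$ shows that every admissible triple satisfies
$$
z\ge\frac{(1+r)^2}{(1+\beta)(p+qr^2)} .
$$
If $r\ge4/15$, the triple $(1,1,1)$ gives $z\ge361/482>2/e$. If $0<r<4/15$, the triple IV$(r)$ gives
$$
z\ge\frac{2(1+r)^2}{e(1+2r)}\ge\frac2e .
$$
If $r=0$, use IV$(r')$ and let $r'\to0$. $\square$

## A.5. Sharpness

Use the population of Section 2.2. For fixed $t$, $c$ and $\lambda$, we can take $n$ so large that, for all $u\in[t,ct]$,
$$
\Pr(T\le-u)\ge\tfrac12e^{-\lambda},\qquad\Pr(T\ge u)\ge\tfrac12\Pr(J=\lceil u^2\rceil+1).
$$
Let $\lambda$ be a constant multiple of $t^2$, and put $x=u^2/\lambda$. By Stirling's formula, uniformly in $u\in[t,ct]$,
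$$
\log\Pr(J=\lceil u^2\rceil+1)=-\lambda(x\log x-x+1)+O(\log t).
$$

With $u=t$ and $\lambda=t^2/e$, both lower bounds equal $\exp(-t^2/e+O(\log t))$. This completes Result 4.

For Result 1(b), take $\lambda=(1-\zeta)t^2/2$, where $\zeta>0$ is so small that $2c^2/(1-\zeta)<x_*$. For $u\ge t$, the left tail is at least $\frac12e^{\zeta t^2/2}e^{-u^2/2}$. For the right tail,
$$
\log\Pr(T\ge u)+u^2/2\ge\lambda\big(x(3/2-\log x)-1\big)-O(\log t).
$$
As $u$ ranges over $[t,ct]$, $x$ stays in a fixed compact subset of $[2,x_*)$, on which the bracket is positive. Since $\bar\Phi(u)\le e^{-u^2/2}$, Result 1(b) follows. $\square$

## A.6. Intermediate calculations

### A.6.1. Admissible triples

Let $G(y)$ be the left side of (A.3), so that $G(0)=1+\beta$. Put $s_1=1-py$ and $s_2=1+qy$. Then
$$
G'(y)=s_1e^{y-py^2/2}-s_2e^{-(y+qy^2/2)/\beta}.
$$
This is positive for $y\le-1/q$ and negative for $y\ge1/p$. Between these points it has the sign of
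$$
H(y)=\log(s_1/s_2)+y-py^2/2+(y+qy^2/2)/\beta .
$$
We have $H(0)=0$, and
$$
H'(y)=s_1-p/s_1+s_2/\beta-q/s_2
$$
is concave in $y$.

*Triples I and II.* Note that $qs_1+ps_2=p+q$. If $\nu q>1$ and $\nu p>1/\beta$, the arithmetic–geometric mean inequality gives
$$
\begin{aligned}
H'&=\nu(p+q)-\big[(\nu q-1)s_1+p/s_1\big]-\big[(\nu p-1/\beta)s_2+q/s_2\big]\\
&\le\nu(p+q)-2\sqrt{p(\nu q-1)}-2\sqrt{q(\nu p-1/\beta)} .
\end{aligned}
$$
For I with $\nu=2$, the bound is zero. For II with $\nu=1.6$, it is $2.896-2\sqrt{0.56}-2\sqrt{0.495}<0$. In both cases $H$ is nonincreasing, so $G$ is maximized at zero.

*Triples III and IV.* Let $L=\log(1+\beta)$ and $p_0=1/(2L)$. In both families, $p=p_0(1+\epsilon)$ and $q\ge q_0$, with $\epsilon$ and $q_0$ as in the table below. The table also gives a point $y_0\in(0,1/p_0)$. Its last two columns are rounded values for the triple $(\beta,p_0,q_0)$.

| | $\epsilon$ | $q_0$ | $y_0$ | $1+\beta$ | $G(y_0)$ | $H'(y_0)$ |
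|---|---|---|---|---|---|---|
| III | $r/4$ | $2.2$ | $3L/2$ | $3.314\ldots$ | $3.305$ | $0.28$ |
| IV | $r$ | $15/8$ | $1.2$ | $2.718\ldots$ | $2.706$ | $0.46$ |

First consider $y\le y_0$. Since $G$ decreases in $p$ and $q$, it is enough to treat $(\beta,p_0,q_0)$. In both rows,
$$
H'(0)=1+1/\beta-p_0-q_0<0,\qquad H''(0)=q_0^2+q_0/\beta-p_0-p_0^2>0 .
$$
By concavity, $H'<0$ to the left of zero, so $G$ increases on $(-\infty,0]$. Because $H'(0)<0<H'(y_0)$, concavity also shows that $H'$ changes sign exactly once on $[0,y_0]$. On that interval $G$ therefore first decreases and then possibly increases. So $G\le\max\{G(0),G(y_0)\}=1+\beta$ on $(-\infty,y_0]$.

Next consider $y\ge y_0$. Using $e^{-x}\le1/(1+x)$ for $x\ge0$, the first term of $G$ is at most
$$
e^{1/(2p)}=(1+\beta)e^{-L\epsilon/(1+\epsilon)}\le(1+\beta)\Big(1-\frac{L}{1/\epsilon+1+L}\Big).
$$
The second term decreases in $y$. It therefore suffices that
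$$
(1/\epsilon+1+L)\,\beta\,e^{-(y_0+qy_0^2/2)/\beta}\le(1+\beta)L .
$$
Write $w=1/r$. For III, the left side is a constant times $(4w+1+L)e^{-0.4606\ldots w}$, which decreases for $w\ge10/3$. At $w=10/3$ the left side is below $3.57$, while the right side exceeds $3.97$. For IV, the left side is a constant times $(w+2)e^{-0.36w/(e-1)}$, which decreases for $w\ge15/4$. At $w=15/4$ the left side is below $2.25$, while the right side is $e$.

### A.6.2. The inequalities in (A.7)

We start with the inequality
$$
\big(2e^{-y^2/4}+e^{-y^2}\big)\cosh y\le3 . \tag{A.18}
$$
The left side is even and equals $3$ at zero. Let $y>0$, $w=y^2$ and $\xi=e^{3w/4}$. The logarithmic derivative of the left side is $\tanh y-y(\xi+2)/(2\xi+1)$. So it is enough to show
$$
\frac{\tanh y}{y}\le\frac{15+w}{15+6w}\le\frac{\xi+2}{2\xi+1}.
$$
For the first inequality, expand the odd function $y(15+y^2)\cosh y-(15+6y^2)\sinh y$. For odd $j$, the coefficient of $y^j/j!$ is $(j-1)(j-3)(j-5)\ge0$.

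The second inequality is equivalent to $\xi(15-4w)\le15+11w$, which is trivial for $w\ge15/4$. For smaller $w$, the function $\log((15+11w)/(15-4w))$ vanishes at zero and has derivative $225/(225+105w-44w^2)\ge3/4$. This proves (A.18).

Now fix $y$, and let
$$
\varphi(\epsilon)=D_{1,1-\epsilon}(y)=h(y)e^{\epsilon y^2/2}+h(-y)-2 .
$$
This function is convex and nondecreasing, with $\varphi(0)\le0$ and $\varphi(-1)=-g(y)$. In particular, $g\ge0$.

*First line of (A.7).* For $r>1$, convexity and monotonicity give $\varphi(1-r)\le-\min\{r-1,1\}\,g(y)\le-(1-1/r)\,g(y)$.

*Second line.* By (A.18) and $e^{-y^2/2}\le1/\cosh y$,
$$
2\varphi(1/2)+\varphi(-1)=e^y\big(2e^{-y^2/4}+e^{-y^2}\big)+3e^{-y}e^{-y^2/2}-6\le0 .
$$
So $\varphi(1/2)\le g(y)/2$. By convexity, $\varphi(\epsilon)\le\epsilon\,g(y)$ for $0\le\epsilon\le1/2$.

*Third line.* Let $\rho=2r\in(0,1]$ and $\psi(x)=e^{x-x^2/4}-1$. Then
$$
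D_{2r,2r^2}(y)=\psi(\rho y)+\rho\,(h(-y)-1).
$$

If $y\le1/2$, we use that $\psi$ is convex on $(-\infty,2-\sqrt2]$ with $\psi(0)=0$. The expression is then at most $\rho\,\varphi(1/2)\le g(y)/2$.

If $y\ge2$, the expression is at most $e-1<1.72$, while $0.95\,g(y)\ge0.95\,g(2)>1.75$.

If $1/2\le y\le2$, we use $\psi'\le\sqrt{e/2}<7/6$, so that $\psi(\rho y)\le7\rho y/6$. Since $h(-y)\le1$ and $g\ge0$, it suffices to show
$$
7y/6\le0.95\,\big(g(y)+1-h(-y)\big)=0.95\,\big(3-2h(-y)-e^{y-y^2}\big).
$$
Bound $e^{y-y^2}$ by $e^{1/4}$ on $[1/2,1]$ and by $e^{1-y}$ on $[1,2]$. Since $h(-y)$ is convex for $y\ge0$, the resulting lower bounds for the right side are concave, and only the endpoints need checking. On the first interval the endpoint values exceed $0.61$ and $1.20$, against $7/12$ and $7/6$. On the second they exceed $1.47$ and $2.46$, against $7/6$ and $7/3$. $\square$
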